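\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Nm}{N}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\amu}{\widehat{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

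\begin{document}
\title{Partial Faltings heights and slopes of Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bost proved that the Faltings height is bounded below in terms of the
  dimension. When an abelian variety has real multiplication by a field
  $F$ of degree $g$, its height splits into partial heights
  $h_1,\dots,h_g$. We find the optimal lower bound for every weighted
  average of them: the infimum of $\sum k_jh_j$ equals
  $\frac1{2g}\log(k_1\cdots k_g)$, up to an error depending only on $F$.
  For an arbitrary principally polarized abelian variety of large height
  $h$, we show that all slopes of the Hodge bundle are at least
  $-\frac12\log h-O(1)$. As an application, the arithmetic analogue of
  Griffiths' semipositivity theorem fails in every dimension $g\ge2$, and
  $\frac12$ is the best coefficient valid in all dimensions.
\end{abstract}

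\maketitle

\section*{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $g$ with
semistable reduction over a number field $K$. The invariant differentials
on its N\'eron model form a projective $\OO_K$-module $\omega_A$ of rank
$g$, and the polarization endows it with a hermitian metric at each
infinite place. The Arakelov degree $h(A)$ of this \emph{Hodge bundle} is,
up to normalization, the Faltings height of $A$.

For a semistable family of abelian varieties over a complete complex
curve, a theorem of Griffiths and Fujita (\cite{Griffiths},
\cite{Fujita}) says that every quotient of the Hodge bundle has
non-negative degree. In positive characteristic this is false
(\cite{MB-pinceaux}), although Yuan showed in \cite{Yuan} that over a
global function field it can be restored by an isogeny. Over number
fields, the counterpart for the determinant is the lower bound
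$h(A)\ge-c(g)$, which goes back to Faltings and was made linear in $g$ by
Bost (\cite{Bost-MPI}). This leaves the following problem.

\vspace{3pt}
{\bf \noindent Question:} Is the Hodge bundle over a number field
semipositive up to a constant? If it is not, exactly how negative can its
quotients be?
\vspace{3pt}

The slopes of $\omega_A$ enter the slope inequalities used in isogeny and
period estimates. Bounds for them were obtained by Bost
(\cite{Bost-Bourbaki}), Graftieaux (\cite{Graftieaux}) and Gaudron
(\cite{Gaudron}), and these bounds are linear in $h(A)$.

Endomorphisms provide natural quotients. If $A$ has real multiplication
by a totally real field $F$ of degree $g$, each embedding of $F$ cuts out
a quotient line of $\omega_A$. We call their degrees $h_1(A),\dots,h_g(A)$
the \emph{partial Faltings heights}; in the case of complex
multiplication, similar quantities appear in \cite{Colmez} and \cite{YZ}.
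For these quotients we answer the question up to a bounded error. Our main
result (Theorem~\ref{thm:main}) states that for positive weights $k_j$ of
sum $1$,
\[
  \inf_A\ \sum_{j=1}^g k_j\,h_j(A)=\frac1{2g}\log(k_1\cdots k_g)+O_F(1),
\]
uniformly in the weights, and that the same formula holds for the
essential minimum on the Hilbert modular variety. It follows
(Corollary~\ref{cor:rank-r}) that when $h(A)$ is large, a sum of $r$
partial heights is at least
\[
  -\frac{r(g-r)}{2g}\log h(A)-O_F(1),
\]
and that this value is reached, up to $O_F(1)$, by a Zariski dense set of
abelian varieties of unbounded height. So the first part of the question
has a negative answer for every $g\ge2$, and already for Jacobians of
curves of genus $2$.

Without any hypothesis on endomorphisms, we prove in
Theorem~\ref{thm:general} that every quotient of $\omega_A$ has slope at
least $-\frac12\log\max(1,h(A))-c(g)$. The constant does not depend on the
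field of definition. Since $\frac{g-1}{2g}$ tends to $\frac12$, no smaller
coefficient works in all dimensions. For a fixed $g\ge2$ and arbitrary
$A$, we only show that the best coefficient lies between $\frac{g-1}{2g}$
and $\frac12$.

The two halves of the main formula have different proofs. The lower bound
uses Bost's slope method, applied to theta functions ordered by a weighted
order of vanishing. As in the algebraicity theorems of the Chudnovskys and
of Bost (\cite{Chudnovsky}, \cite{Bost-IHES}), denominators are controlled
by the $p$-th powers of invariant vector fields. Here these permute the
eigenlines as Frobenius permutes the embeddings of $F$, so Chebotarev's
theorem computes their total contribution. The upper bound comes from
Fourier expansions, which show that a Hilbert modular form of unbalanced
weight has large height. A theorem of Qu and Yin (\cite{QY}), extending
work of Balla\"y (\cite{Ballay}), turns this into the existence of points.

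Section~\ref{section:slopes} collects the facts we need on hermitian
bundles and theta functions. Section~\ref{section:RM} defines the partial
heights and proves a weighted zero estimate. The main formula is proved in
Section~\ref{section:partial}, and the bound for general abelian varieties
in Section~\ref{section:general}. Section~\ref{section:applications} draws
the consequences for Hodge bundles, curves and modular forms.

\vspace{3pt}
\noindent{\bf Notation:} the following conventions are in force
throughout.
\begin{itemize}
\item Number fields are subfields of $\Qbar$. For a place $v$ of $K$, the
  absolute value $|\cdot|_v$ extends a standard one of $\QQ$, and
  $n_v=[K_v:\QQ_v]/[K:\QQ]$.
\item $F$ is a totally real field of degree $g\ge2$, with embeddings
  $\tau_1,\dots,\tau_g:F\to\Qbar$.
\item $c(g)$ and $c(F)$ are positive constants depending only on $g$ and
  on $F$. They may change from line to line.
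\item $h^*(A)=\max(1,h(A))$.
\item $\NN$ contains $0$. If $a$ is a vector with non-negative entries,
  $|a|$ is their sum.
\end{itemize}

\section{Slopes and theta functions}
\label{section:slopes}

A hermitian bundle $E$ over $\OO_K$ has a norm $\|\cdot\|_v$ at every
place. We divide its Arakelov degree $\adeg E$ by $[K:\QQ]$, so that it is
invariant under extension of $K$. The slope $\amu(E)$ is the degree
divided by the rank. Subspaces and quotients carry the induced norms. We
write $\amu_{\max}(E)$ for the largest slope of a subspace and
$\amu_{\min}(E)=-\amu_{\max}(E^\vee)$ for the smallest slope of a
quotient. The height of a nonzero vector is
$h(e)=\sum_vn_v\log\|e\|_v$; the line it spans has degree $-h(e)$.

\begin{lemma}\label{lemma:siegel}
  If $E$ has rank $n$, then $E\otimes\Qbar$ has a basis $e_1,\dots,e_n$
  with $\sum_ih(e_i)\le-\adeg E+c(n)$.
\end{lemma}
\begin{proof}
  This is the absolute Siegel lemma of Roy and Thunder \cite{RT}.
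\end{proof}

Let $A/\Qbar$ be a principally polarized abelian variety of dimension $g$.
We always work over a number field $K$ over which $A$ is semistable and
all the objects involved are defined. Let $t_A$ be the Lie algebra of the
N\'eron model, with the hermitian metrics given by the Riemann form of the
polarization. Set
\[
  \omega_A=t_A^\vee,\qquad h(A)=\adeg\omega_A.
\]
Then $h(A)$ differs from the stable Faltings height by a constant
depending only on $g$. In particular $h(A)\ge-c(g)$.

Let $L$ be the fourth power of a symmetric line bundle defining the
polarization, rigidified at the origin. It is very ample, it has degree
$(L^g)=4^gg!$, and the image of $A$ under the associated embedding is cut
out by quadrics (\cite{Mumford}). For $D\ge1$, the theorem of the cube
gives a \emph{cubical structure} on $L^D$, that is, a canonical
trivialization of the line bundle on $A^3$ with fibre
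\[
  L^D_{x_1+x_2+x_3}\otimes\bigotimes_{i<j}L^{-D}_{x_i+x_j}
  \otimes\bigotimes_iL^D_{x_i}.
\]
At each $\sigma:K\to\CC$ we use the metric for which this trivialization
has norm $1$. The pullback of $L^D$ to $t_A\otimes_\sigma\CC$ has a
holomorphic generator of norm $\exp(-2\pi D\|z\|^2)$ which extends the
rigidification. In terms of it, a section $s$ of $L^D$ becomes an entire
function $\theta_s$ satisfying
\begin{equation}\label{eq:growth}
  |\theta_s(z)|\le\|s\|_{\sigma,\sup}\exp(2\pi D\|z\|^2).
\end{equation}

\begin{theorem}\label{thm:bost}
  Let $D\ge1$. After a finite extension of $K$, there exist a smooth group
  scheme $\mathcal A/\OO_K$ extending $A$, with the same identity
  component as the N\'eron model, and an extension $\mathcal L$ of $L^D$
  to $\mathcal A$, with the following properties:
  \begin{itemize}
  \item The rigidification and the cubical structure extend to
    $\mathcal L$.
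  \item Endow $H_D=H^0(\mathcal A,\mathcal L)$ with the $L^2$-norms for
    the Haar probability measures. Then $H_D$ is a semistable hermitian
    bundle of rank $(4D)^g$ and slope
    $-\frac12h(A)+\frac g4\log D+O_g(1)$.
  \end{itemize}
\end{theorem}
\begin{proof}
  See \cite[\S4]{Bost-Duke}, which builds on work of Moret-Bailly.
\end{proof}

\begin{lemma}\label{lemma:sup}
  Let $\rho_\sigma$ be the minimum of $1$ and of the lengths of the
  nonzero periods of $A_\sigma$. Every section $s$ of $L^D$ on $A_\sigma$
  satisfies
  $\|s\|_{\sigma,\sup}\le c(g)D^{g/2}\rho_\sigma^{-g}\|s\|_{\sigma,L^2}$.
  Moreover, the average of $\log(1/\rho_\sigma)$ over all $\sigma$ is at
  most $c(g)h^*(A)$.
\end{lemma}
\begin{proof}
  Around any point $z_0$, the pullback of $L^D$ has a generator of norm
  $\exp(-2\pi D\|z-z_0\|^2)$. The first claim is then the mean value
  inequality on the ball of radius $\rho_\sigma/(2\sqrt D)$, which embeds
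  in $A_\sigma$. The second follows from Masser's matrix lemma, by which
  the average of $\rho_\sigma^{-2}$ is at most $c(g)h^*(A)$ (see
  \cite{Autissier}).
\end{proof}

\section{Real multiplication and orders of vanishing}
\label{section:RM}

We say that a principally polarized abelian variety $A$ of dimension $g$
has \emph{real multiplication by $\OO_F$} if it comes with an embedding
$\OO_F\to\End(A)$ fixed by the Rosati involution. Then
\[
  \Lie A=W_1\oplus\dots\oplus W_g,
\]
where $W_j$ is a line on which $\OO_F$ acts through $\tau_j$. These lines
are orthogonal at every infinite place. For $I\subseteq\{1,\dots,g\}$, put
$W_I=\bigoplus_{j\in I}W_j$.

\begin{definition}
  The $j$-th \emph{partial Faltings height} of $A$ is
  $h_j(A)=-\adeg W_j$, where $W_j$ has the norms induced by $t_A$.
  Equivalently, it is the degree of the quotient $W_j^\vee$ of
  $\omega_A$.
\end{definition}

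The projectors onto the $W_j$ become integral after multiplication by the
discriminant of $F$. Hence
\begin{equation}\label{eq:sum}
  \adeg W_I^\vee=\sum_{j\in I}h_j(A)+O_F(1),
  \qquad h(A)=\sum_{j=1}^gh_j(A)+O_F(1).
\end{equation}

In the rest of this section we work over $\CC$. We first show that the
spaces $W_I$ cannot be too tangent to a subvariety.

\begin{lemma}\label{lemma:semistable}
  Every abelian subvariety $B\subseteq A$ satisfies
  $\dim(W_I\cap\Lie B)\le\frac{\#I}{g}\dim B$.
\end{lemma}
\begin{proof}
  Let $d(B)$ be the left hand side minus the right hand side. We have
  \[
    d(B+B')+d((B\cap B')^0)\ge d(B)+d(B'),
  \]
  so among the subvarieties maximizing $d$ there is a largest one, say
  $B_0$. As $d(\alpha B)=d(B)$ for every nonzero $\alpha\in\OO_F$, the
  variety $B_0$ is stable under $\OO_F$. The $F$-dimension of
  $H_1(B_0,\QQ)$ is even, because the complex structure preserves each
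  eigenspace of $F$ in $H_1(B_0,\RR)$. So $B_0$ is $0$ or $A$, and
  $d(B_0)=0$.
\end{proof}

Fix real numbers $y_1,\dots,y_g\ge1$, and let $G=(y_1\cdots y_g)^{1/g}$.

\begin{lemma}\label{lemma:transversal}
  Let $Z\subset A$ be an irreducible subvariety of codimension $r\ge1$.
  There is a set $J$ of $r$ indices such that $W_J$ is a complement to the
  tangent space of $Z$ at a general point, and
  $\prod_{j\in J}y_j\le G^r$.
\end{lemma}
\begin{proof}
  We may assume $y_1\le\dots\le y_g$. Let $T\subset\Lie A$ be the tangent
  space of $Z$ at a general point $x$. Fix $j$, and put
  $W=W_1\oplus\dots\oplus W_j$ and $e=\dim(T\cap W)$. We claim that
  $e\le\frac jg\dim Z$.

  By the constant rank theorem, there is a smooth analytic germ
  $\Lambda\subseteq W$ at $0$, of dimension $e$, with
  $x+\exp\Lambda\subseteq Z$. Let $B$ be the smallest abelian subvariety
  containing $\exp\Lambda$, and let $b=\dim(W\cap\Lie B)$. Ax's theorem
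  (\cite{Ax}) says that the dimensions of the Zariski closures of
  $\Lambda$ and of $\exp\Lambda$ add up to at least $\dim B+e$. Since
  $\Lambda\subseteq W\cap\Lie B$, we get $b\ge e$ and
  $b+\dim Z\ge\dim B+e$. By Lemma~\ref{lemma:semistable},
  \[
    \dim Z\ge\Big(\frac gj-1\Big)b+e\ge\frac gj\,e,
  \]
  which is the claim.

  Thus the image of $W_1\oplus\dots\oplus W_j$ in $(\Lie A)/T$ has
  dimension $N_j\ge jr/g$. Let $J$ be the set of indices at which $N_j$
  increases. Then $W_J$ is a complement to $T$, and summation by parts
  gives
  \[
    \sum_{j\in J}\log y_j=r\log y_g-\sum_{j<g}N_j\log\frac{y_{j+1}}{y_j}
    \le\frac rg\sum_{j=1}^g\log y_j.\qedhere
  \]
\end{proof}

Let $\partial_j$ be an invariant derivation spanning $W_j$. For
$a\in\NN^g$, write $\partial^a=\prod_j\partial_j^{a_j}$ and
$\wt(a)=\sum_ja_jy_j$. Given a nonzero section $s$ of $L^D$, let
$\ord_x(s)$ be the least value of $\wt(a)$ for which
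$\partial^a(s/e)(x)\ne0$. Here $e$ is a local generator of $L^D$, whose
choice does not matter.

\begin{proposition}\label{prop:zero}
  Every nonzero $s\in H^0(A,L^D)$ satisfies $\ord_0(s)\le c(g)\,DG$.
\end{proposition}
\begin{proof}
  We follow the pattern of Philippon's zero estimate (\cite{Philippon})
  and of Faltings' product theorem (\cite{Faltings}). For $t>0$, let
  $\mathcal I_t$ be the ideal sheaf generated locally by the
  $\partial^a(s/e)$ with $\wt(a)<t$. Its zero set is
  $Z_t=\{x:\ord_x(s)\ge t\}\ne A$.

  The sheaf $\mathcal I_t\otimes L^{2D}$ is globally generated. Indeed,
  since $L$ is symmetric, for any $s'\in H^0(A,L^D)$ the expression
  $s(x+u)s'(x-u)$ is a section of $L^{2D}\boxtimes L^{2D}$. Its
  derivatives of weight less than $t$ with respect to $u$, at $u=0$, are
  global sections of $\mathcal I_t\otimes L^{2D}$. By Leibniz's rule they
  generate this sheaf wherever $s'$ does not vanish.

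  Put $\eta=\ord_0(s)/(g+1)$, which we may assume positive. The $g+1$ sets
  $Z_\eta\supseteq Z_{2\eta}\supseteq\dots\supseteq Z_{(g+1)\eta}$ contain
  $0$, so two consecutive ones, say $Z_t$ and $Z_{t+\eta}$, have the same
  dimension at $0$. They share an irreducible component $Z$, of some
  codimension $r\ge1$. Let $\ell$ be the length of
  $\OO_{A,Z}/\mathcal I_t$. B\'ezout's inequality, in the form of
  \cite[Proposition~2.3]{Faltings}, gives
  \[
    \ell\le\ell\cdot\deg_LZ\le(2D)^r(L^g).
  \]

  Choose $J$ as in Lemma~\ref{lemma:transversal}, and let
  $S=\{b\in\NN^J:\wt(b)\le\eta\}$. If $f\in\mathcal I_t$ and $b\in S$, then
  $\partial^bf\in\mathcal I_{t+\eta}$ vanishes on $Z$. Impose the
  conditions $\partial^bf|_Z=0$ on $f\in\OO_{A,Z}$ one at a time, by
  increasing $|b|$. This gives a chain of ideals containing
  $\mathcal I_t$. The chain is strictly decreasing, as one sees from the
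  monomials in local equations $(x_j)_{j\in J}$ of $Z$ chosen so that
  $\partial_ix_j|_Z=\delta_{ij}$ for $i,j\in J$. Therefore
  \[
    \ell\ge\#S\ge\frac{\eta^r}{r!\prod_{j\in J}y_j}
    \ge\frac{\eta^r}{r!\,G^r}.
  \]
  The two bounds for $\ell$ give $\eta\le c(g)DG$.
\end{proof}

\section{Partial Faltings heights}
\label{section:partial}

\subsection{The lower bound}

All our lower bounds for partial heights follow from a single inequality.
It says that one partial height can be very negative only if the product
of the gaps to the others is exponentially large.

\begin{theorem}\label{thm:lower}
  Let $A/\Qbar$ have real multiplication by $\OO_F$, and let
  $m=\min_jh_j(A)$. Then
  \[
    m+\frac1{2g}\sum_{j=1}^g\log\big(1+h_j(A)-m\big)\ge-c(F).
  \]
\end{theorem}
\begin{proof}
  Use the weights $y_j=1+h_j(A)-m$, numbered so that $y_1=1$. We must
  bound $m+\frac12\log G$ from below. Let $D$ be an integer, which will
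  tend to infinity while $A$ stays fixed, and put $T=DG$ and $R=(4D)^g$.
  Take $K$ as in Theorem~\ref{thm:bost} and containing the Galois closure
  $F'$ of $F$.

  Order $\NN^g$ by weight, breaking ties lexicographically. Let $e$ be a
  generator of $L^D$ near $0$ extending the rigidification. The
  \emph{exponent} of a nonzero section $s$ is the first $a$ with
  $\partial^a(s/e)(0)\ne0$. The set $S$ of all exponents has $R$ elements,
  and by Proposition~\ref{prop:zero} there is $C=C(g)\ge1$ with
  \begin{equation}\label{eq:weights}
    |a|\le\wt(a)\le CT\qquad\text{for all }a\in S.
  \end{equation}
  On the space of sections of exponent at least $a$, the functional
  $s\mapsto\partial^a(s/e)(0)/a!$ does not depend on $e$. It defines a
  linear map $\varphi_a$ with values in the line
  $\bigotimes_j(W_j^\vee)^{\otimes a_j}$, whose degree is
  \[
    \sum_ja_jh_j(A)=(m-1)|a|+\wt(a)\le m|a|+CT.
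  \]
  The degree of $H_D$ is the sum of the degrees of the graded pieces of
  the filtration by exponents. This gives the slope inequality
  \begin{equation}\label{eq:slope}
    R\,\amu(H_D)\le\sum_{a\in S}\Big(m|a|+CT
    +\sum_vn_v\log\|\varphi_a\|_v\Big).
  \end{equation}
  We need three estimates.

  \vspace{2pt}
  \noindent{\bf Claim 1:} if $v$ is infinite, then
  $\log\|\varphi_a\|_v\le-\frac12|a|\log G+2\pi gT+O_A(\log D)$.
  \vspace{2pt}

  Take orthonormal coordinates along the lines $W_j$. Cauchy's inequality
  and \eqref{eq:growth} bound the coefficient of $z^a$ in $\theta_s$ by
  \[
    \|s\|_{v,\sup}\prod_{a_j>0}\Big(\frac{4\pi\mathrm eD}{a_j}\Big)^{a_j/2}.
  \]
  Now substitute $D=T/G$, use $x\log(4\pi\mathrm eT/x)\le4\pi T$ for
  $x>0$, and apply Lemma~\ref{lemma:sup}.

  \vspace{2pt}
  \noindent{\bf Claim 2:}
  $\sum_{v\nmid\infty}n_v\log\|\varphi_a\|_v\le|a|\,(\log G+c(F))$.
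  \vspace{2pt}

  Let $v\mid p$. Scale each $\partial_j$ to have $v$-adic norm $1$, and
  let $e$ generate $\mathcal L$ along the zero section. The $\partial_j$
  preserve the ring $\OO_v[[t_1,\dots,t_g]]$ of the formal group of
  $\mathcal A$, so
  \begin{equation}\label{eq:trivial}
    \log\|\varphi_a\|_v\le\sum_j\ord_p(a_j!)\log p.
  \end{equation}
  This is enough for the primes that ramify in $F$.

  Suppose that $p$ is unramified in $F$. The Frobenius element of $v$ in
  $\Gal(F'/\QQ)$ sends $\tau_j$ to some $\tau_{\phi_v(j)}$. Modulo $p$,
  the operator $\partial_j^p$ is an invariant derivation. The $p$-th power
  map on the Lie algebra is $p$-semilinear and commutes with
  endomorphisms. Hence $\alpha\in\OO_F$ acts on $\partial_j^p$ through
  $\tau_j(\alpha)^p\equiv\tau_{\phi_v(j)}(\alpha)\pmod p$. The
  $\partial_i$ form a basis of $t_A\otimes\OO_v$, because $p$ is
  unramified in $F$. So there is $b_j\in\OO_v$ such that
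  \[
    X_j=\frac{\partial_j^p-b_j\partial_{\phi_v(j)}}p
  \]
  preserves $\OO_v[[t_1,\dots,t_g]]$.

  Let $J=\{j:p>y_{\phi_v(j)}\}$. For $j\in J$, the second term of $X_j$
  has smaller weight than the first. In the product $\partial^a$, replace
  $\partial_j^{a_j}$ by
  $X_j^{\lfloor a_j/p\rfloor}\partial_j^{\,a_j-p\lfloor a_j/p\rfloor}$ for
  every $j\in J$. The result is an integral operator. It equals
  $\partial^a/\prod_{j\in J}p^{\lfloor a_j/p\rfloor}$ plus terms of weight
  less than $\wt(a)$, and those terms vanish at $0$ on sections of
  exponent at least $a$. So in \eqref{eq:trivial} we may subtract
  $\lfloor a_j/p\rfloor$ from $\ord_p(a_j!)$ for $j\in J$, and we obtain
  \[
    \log\|\varphi_a\|_v\le|a|\frac{\log p}{p(p-1)}
    +\sum_{j:\ p\le y_{\phi_v(j)}}a_j\frac{\log p}p.
  \]
  The sum of the $n_v$ over the places $v\mid p$ with $\phi_v(j)=i$ is the
  proportion $\pi_{ij}(p)$ of elements in the Frobenius class of $p$ that
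  send $\tau_j$ to $\tau_i$. The corresponding proportion in the whole
  group $\Gal(F'/\QQ)$ is $1/g$. Chebotarev's theorem, in Mertens' form,
  gives
  \[
    \sum_{p\le y}\pi_{ij}(p)\frac{\log p}p=\frac1g\log y+O_F(1)
    \qquad(y\ge1).
  \]
  Taking $y=y_i$ and summing over $i$ and $j$ proves the claim.

  \vspace{2pt}
  \noindent{\bf Claim 3:} for large $D$, we have
  $\sum_{a\in S}|a|\ge\frac12C^{1-g}\,TR$.
  \vspace{2pt}

  By \eqref{eq:weights}, the number of $a\in S$ with $a_1<C^{1-g}T$ is at
  most
  \[
    (C^{1-g}T+1)\prod_{j\ge2}\Big(\frac{CT}{y_j}+1\Big).
  \]
  This is asymptotic to $D^g$, so it is eventually less than $R/2$.

  \vspace{2pt}
  By Theorem~\ref{thm:bost}, $\amu(H_D)$ is bounded below independently of
  $D$. Insert the first two claims in \eqref{eq:slope}, use
  \eqref{eq:weights}, and divide by $RT$. We get
  \[
    \Big(m+\frac12\log G\Big)\cdot\frac1{RT}\sum_{a\in S}|a|
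    \ge-c(F)-O_A\Big(\frac{\log D}D\Big).
  \]
  If $m+\frac12\log G$ is negative, Claim 3 bounds it from below once $D$
  is large.
\end{proof}

\begin{corollary}\label{cor:lower}
  Let $k_1,\dots,k_g$ be positive real numbers with sum $1$. Every $A$
  with real multiplication by $\OO_F$ satisfies
  \[
    \sum_jk_jh_j(A)\ge\frac1{2g}\log(k_1\cdots k_g)-c(F).
  \]
\end{corollary}
\begin{proof}
  In the notation of the last proof, $\sum_jk_jh_j(A)=m-1+\sum_jk_jy_j$.
  Apply the theorem together with $k_jy_j\ge\frac1{2g}\log(k_jy_j)$.
\end{proof}

\subsection{Heights of Hilbert modular forms}

We use the arithmetic theory of Hilbert modular varieties as in
\cite{Rapoport} and \cite[Chapter~I]{Katz}. Let $Y$ be a geometrically
connected component of the moduli scheme of principally polarized abelian
varieties with real multiplication by $\OO_F$ and full level $3$
structure. Let $X$ be a smooth projective toroidal compactification. Fix a
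number field $K\supseteq F'$ over which $X$ and its cusps are defined. All
these choices are made once for each $F$.

The universal family extends to a semi-abelian scheme over $X$ with an
action of $\OO_F$. Its Hodge bundle splits into line bundles
$\omega_1,\dots,\omega_g$, and the fibre of $\omega_j$ at $x\in Y$ is the
line $W_j^\vee$ of $A_x$. For $k\in\ZZ_{>0}^g$ put
$\omega^k=\bigotimes_j\omega_j^{k_j}$. This line bundle is big: each
$\omega_j$ is nef by the theorem of Griffiths and Fujita, and their
product is big by the theorem of Baily and Borel.

Give each $\omega_j$ the metrics of some model over $\OO_K$ at the finite
places, and continuous metrics on $X(\CC)$ at the infinite places. We call
these the \emph{reference metrics}. They define height functions
$h_{\omega^k}=\sum_jk_jh_{\omega_j}$ on $X(\Qbar)$. The height of a
nonzero form $f\in H^0(X,\omega^k)$ is
\[
  h(f)=\sum_vn_v\log\|f\|_v,\qquad
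  \|f\|_v=\sup_{x\in X(\overline{K_v})}\|f(x)\|_v.
\]
On $Y$ we also have the \emph{natural metrics}, which come from $t_{A_x}$
and define the partial heights.

Each cusp determines a fractional ideal $M$ of $F$, a Tate object, and
generators $\eta_j$ of the $\omega_j$ on the Tate object, which come from
its uniformizing torus. In terms of these, $f$ has an expansion
$\sum_{\nu\in M}a_\nu q^\nu$. The coefficients lie in $K$, have bounded
denominators, and vanish unless $\nu$ is zero or totally positive. For
each $\sigma:K\to\CC$, there is a uniformization $\HH^g\to Y_\sigma(\CC)$
which places the cusp at infinity and in which $f$ becomes
\begin{equation}\label{eq:fourier}
  f^\sigma(z)=\sum_\nu\sigma(a_\nu)
  \exp\Big(2\pi i\sum_j\sigma\tau_j(\nu)z_j\Big).
\end{equation}
The natural norm of $\eta_j$ at $z$ is a constant multiple of
$(\operatorname{Im}z_j)^{1/2}$.

\begin{lemma}\label{lemma:metrics}
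  The following hold.
  \begin{enumerate}
  \item For all $x\in Y(\Qbar)$, we have
    $h_j(A_x)\le h_{\omega_j}(x)+c(F)$.
  \item There are constants $C_v\ge1$, independent of $f$ and $k$ and
    almost all equal to $1$, such that $|a_\nu|_v\le C_v^{|k|}\|f\|_v$ for
    every finite place $v$ and every $\nu$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The semi-abelian scheme spreads out, so the natural and the reference
  metrics agree at almost all finite places. By Gabber's lemma
  (\cite{Deligne}), the universal family extends to a semi-abelian scheme
  over a normal proper $\OO_K$-scheme whose generic fibre maps onto $X$.
  On that generic fibre the natural metrics also come from a model. Hence
  at each remaining finite place the ratio of the two metrics is bounded
  above and below.

  At an infinite place, $\eta_j$ generates $\omega_j$ near a boundary
  point of $X$, and $\operatorname{Im}z_j$ tends to infinity as one
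  approaches that point in a toroidal chart. So the natural metric is at
  least a constant times the reference metric. This proves (1).

  For (2), let $q:M\to\overline{K_v}^\times$ be a homomorphism such that
  $-\log|q(\nu)|_v$ is a combination of the real embeddings of $\nu$ with
  positive coefficients. The Tate object specializes at $q$ to a point of
  $Y(\overline{K_v})$ with toric reduction. Its integral Lie algebra is
  that of the uniformizing torus. So the natural norm of $\eta_j$ there
  does not depend on $q$, and it equals $1$ for almost all $v$. Therefore
  $|\sum_\nu a_\nu q(\nu)|_v\le C_v^{|k|}\|f\|_v$. The supremum of the left
  hand side over all $q$ with given absolute values is
  $\max_\nu|a_\nu q(\nu)|_v$. Let these absolute values tend to $1$.
\end{proof}

Call $k$ \emph{non-parallel} if its entries are not all equal. Invariance
under units forces a form of non-parallel weight to have $a_0=0$ at every
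cusp. The next lemma adapts Siegel's maximum principle argument. What
matters is that the bound involves $k_1\cdots k_g$ and not $|k|^g$.

\begin{lemma}\label{lemma:sturm}
  Let $f$ be a nonzero form of non-parallel weight $k$. At some cusp there
  is an index $\nu$ with $a_\nu\ne0$ and
  $\Nm(\nu)\le c(F)\,k_1\cdots k_g$.
\end{lemma}
\begin{proof}
  Fix $\sigma$, and write $\nu_j=\sigma\tau_j(\nu)$. As $f$ is a cusp
  form, its natural norm attains a maximum on $Y_\sigma(\CC)$. By
  reduction theory, in the uniformization attached to a suitable cusp the
  maximum is attained at a point $z=x+iy$ with $\prod_jy_j\ge1/c(F)$.

  Let $n$ be the least norm of an index $\nu$ with $a_\nu\ne0$ at this
  cusp. Put $u_j=y_j/k_j$ and $b=g\,(n\prod_ju_j)^{1/g}$. By the
  inequality of arithmetic and geometric means, $\sum_j\nu_ju_j\ge b$
  whenever $a_\nu\ne0$. So the function
  \[
    t\longmapsto f^\sigma(z+tu)\exp(-2\pi ibt)
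  \]
  is holomorphic and bounded for $\operatorname{Im}t\ge0$. On the real
  line its modulus is at most $|f^\sigma(z)|$, by the choice of $z$. The
  Phragm\'en--Lindel\"of principle gives
  \[
    |f^\sigma(z+isu)|\le|f^\sigma(z)|\exp(-2\pi bs)\qquad(s\ge0).
  \]
  On the other hand,
  $\log|f^\sigma(z+isu)|+\frac12\sum_jk_j\log(y_j+su_j)$ has a critical
  point at $s=0$. Thus the derivative of its first term at $0$ is $-g/2$.
  It follows that $2\pi b\le g/2$, that is,
  $n\prod_jy_j\le(4\pi)^{-g}k_1\cdots k_g$.
\end{proof}

\begin{proposition}\label{prop:forms}
  Every nonzero form $f$ of non-parallel weight $k$ satisfies
  \[
    \frac{h(f)}{|k|}\ge-\frac1{2g}\sum_j\log\frac{k_j}{|k|}-c(F).
  \]
\end{proposition}
\begin{proof}
  Take the cusp and the index $\nu$ given by Lemma~\ref{lemma:sturm}, so
  that $\lambda=(\Nm(\nu)/k_1\cdots k_g)^{1/g}\le c(F)$. For each
  $\sigma:K\to\CC$ put
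  \[
    y_{\sigma,j}=\frac{\lambda k_j}{\sigma\tau_j(\nu)}.
  \]
  Then $\prod_jy_{\sigma,j}=1$ and
  $\sum_j\sigma\tau_j(\nu)y_{\sigma,j}=\lambda|k|$. By Dirichlet's unit
  theorem, the set $\{\prod_j\operatorname{Im}z_j=1\}$ has compact image
  in $Y_\sigma(\CC)$, and on this image the natural and the reference
  metrics are comparable. Compute the coefficient of index $\nu$ in
  \eqref{eq:fourier} as an integral over $\operatorname{Im}z=y_\sigma$.
  This gives
  \[
    \log|\sigma(a_\nu)|-2\pi\lambda|k|+\frac12\sum_jk_j\log y_{\sigma,j}
    \le\log\|f\|_\sigma+c(F)|k|.
  \]
  For each $j$, the average of $\log\sigma\tau_j(\nu)$ over $\sigma$ is
  $\frac1g\log\Nm(\nu)$. So the average of $\log y_{\sigma,j}$ is
  $\log\kappa_j-\frac1g\sum_i\log\kappa_i$, where $\kappa=k/|k|$. Add the
  inequalities of Lemma~\ref{lemma:metrics}(2) and apply the product
  formula to $a_\nu$. We obtain
  \[
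    \frac{h(f)}{|k|}\ge\frac12\sum_j\kappa_j\log\kappa_j
    -\frac1{2g}\sum_j\log\kappa_j-c(F).
  \]
  Finally, $\sum_j\kappa_j\log\kappa_j\ge-\log g$.
\end{proof}

\subsection{Optimality}

The \emph{essential minimum} $\ess(\psi)$ of a real function $\psi$ on the
algebraic points of a variety is the infimum of the numbers $t$ for which
$\{\psi\le t\}$ is Zariski dense.

\begin{theorem}\label{thm:QY}
  Let $N$ be a big line bundle on an integral projective variety over $K$,
  with model metrics at the finite places and continuous metrics at the
  infinite places. Then $\ess(h_N)$ is the supremum of $-h(f)/n$, taken
  over all $n\ge1$ and all nonzero sections $f$ of $N^n$.
\end{theorem}
\begin{proof}
  Where $f$ does not vanish we have $h_N\ge-h(f)/n$, which gives one
  inequality. For the other we use the theorem of Qu and Yin \cite{QY}: an
  adelic line bundle with non-negative essential minimum is
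  pseudo-effective, so that its product with any big adelic line bundle is
  big. (Unlike the earlier result of \cite{Ballay}, this does not require
  the metrics to be semipositive.)

  Write $N(t)$ for $N$ with its archimedean metrics multiplied by
  $\mathrm e^{-t}$. Fix $t_0$ so large that $N(t_0)$ is big, and let
  $t<\ess(h_N)$. For every $n$ the adelic line bundle
  $N(-t)^n\otimes N(t_0)$ is big. So some power of it, say the $\ell$-th,
  has a nonzero section $f$ of norm at most $1$ at all places. As a
  section of $N^{\ell(n+1)}$, it has height at most $\ell(t_0-nt)$. Let
  $n$ tend to infinity.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $k_1,\dots,k_g$ be positive real numbers with sum $1$. The infimum
  of $\sum_jk_jh_j(A)$ over all $A/\Qbar$ with real multiplication by
  $\OO_F$, and the essential minimum of this function on $Y$, are both
  equal to
  \[
    \frac1{2g}\log(k_1\cdots k_g)+O_F(1).
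  \]
  The error term is bounded independently of $k$.
\end{theorem}
\begin{proof}
  By Corollary~\ref{cor:lower}, it remains to bound the essential minimum
  from above. Suppose first that $k$ is rational and non-parallel, and
  choose $n$ so that $nk$ is integral. Theorem~\ref{thm:QY} and
  Proposition~\ref{prop:forms} give
  \[
    \frac1n\ess(h_{\omega^{nk}})\le\frac1{2g}\log(k_1\cdots k_g)+c(F),
  \]
  and Lemma~\ref{lemma:metrics}(1) transfers this bound to
  $\sum_jk_jh_j$.

  The essential minimum is superadditive, so
  $k\mapsto\ess(\sum_jk_jh_j)$ is concave on the open simplex. It never
  equals $-\infty$, and it is finite on a dense set. Hence it is finite
  and continuous, and the bound holds for all $k$.
\end{proof}

\section{General abelian varieties}
\label{section:general}

Without endomorphisms we have no control over the $p$-th powers of a
vector field, and we argue differently. Let $A$ be any principally
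polarized abelian variety, and let $w\in\Lie A$ be nonzero. Pull $L$ back
along the formal homomorphism $z\mapsto\exp(zw)$. Call a generator $e$ of
the pullback \emph{normalized} if it is compatible with the rigidification
and the cubical structure. The classical generator used in
\eqref{eq:growth} is normalized, since the trivialization it induces on
the cube has constant norm $1$.

Let $e_0$ be any generator extending the rigidification. Let
$u(z_1,z_2,z_3)$ be the ratio of the trivialization it induces on the cube
to the cubical structure. Then $e=e_0\exp(\psi)$, with $\psi(0)=0$, is
normalized if and only if
\[
  \psi(z_1+z_2+z_3)-\sum_{i<j}\psi(z_i+z_j)+\sum_i\psi(z_i)=-\log u.
\]
This equation implies
\begin{equation}\label{eq:third}
  \psi'''(z)=-\frac{\partial^3\log u}{\partial z_1\partial z_2\partial z_3}(z,0,0),
\end{equation}
and it is unaffected by adding $az+bz^2$ to $\psi$. So normalized
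generators exist over $K$, and they are unique up to a factor
$\exp(az+bz^2)$.

Write $s=\vartheta_s(z)\,e$ for the pullback of $s\in H^0(A,L)$, and let
$\zeta\in K$ be a primitive cube root of unity. For $s,s'\in H^0(A,L)$,
the series
\[
  \Phi_{s,s'}(z)=\vartheta_s(z)\,\vartheta_{s'}(\zeta z)\,
  \vartheta_{s'}(\zeta^2z)\in K[[z]]
\]
does not depend on the normalized generator $e$. We may therefore choose a
different generator at each place.

\begin{lemma}\label{lemma:Phi}
  Let $d\ge1$. With the norms of $H_1$ at the finite places and the
  supremum norms at the infinite places, we have
  \[
    |\Phi_{s,s'}^{(d)}(0)|_v\le\|s\|_v\|s'\|_v^2\|w\|_v^d\cdot
    \begin{cases}
      1&\text{if }v\nmid\infty,\\
      (12\pi\mathrm e\,d)^{d/2}&\text{if }v\mid\infty.
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  By homogeneity we may assume that $s$, $s'$ and $w$ have norm $1$ at
  $v$. If $v$ is infinite, \eqref{eq:growth} gives
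  $|\Phi_{s,s'}(z)|\le\exp(6\pi|z|^2)$. Apply Cauchy's inequality on the
  circle $|z|^2=d/(12\pi)$, and use $d!\le d^d$.

  Let $v$ be finite. Call a power series \emph{Hurwitz} if its value and
  all its derivatives at the origin lie in $\OO_v$. Hurwitz series form a
  ring stable under differentiation. It contains the inverse of each of
  its elements with constant term $1$, and the exponential of each of its
  elements with constant term $0$. The pullback of an integral function on
  the formal group of $\mathcal A$ is Hurwitz, because $w$ is an integral
  derivation.

  Take for $e_0$ the pullback of a generator of $\mathcal L$. The cubical
  structure is integral, so $u$ is Hurwitz. Choose $\psi\equiv0\bmod z^3$.
  By \eqref{eq:third} it is Hurwitz, and hence so are $\exp(-\psi)$,
  $\vartheta_s$, $\vartheta_{s'}$ and $\Phi_{s,s'}$.
\end{proof}

\begin{lemma}\label{lemma:gap}
  Let $s_0,\dots,s_n$ be a basis of $H^0(A,L)$ with $s_0(0)\ne0$, and put
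  $\Phi_i=\Phi_{s_i,s_0}$. For every integer $N\ge1$ there are $i$ and $d$
  with $N<d\le2N$ and $\Phi_i^{(d)}(0)\ne0$.
\end{lemma}
\begin{proof}
  The $\Phi_i$ are projective coordinates of the formal curve $\exp(zw)$
  in $A\subset\PP^n$. If the lemma fails, then
  $\Phi_i\equiv P_i\bmod z^{2N+1}$ for polynomials $P_i$ of degree at most
  $N$. Let $Q$ be a quadratic form vanishing on $A$. The polynomial
  $Q(P_0,\dots,P_n)$ has degree at most $2N$ and is divisible by
  $z^{2N+1}$, so it is zero. Since $A$ is cut out by quadrics, the $P_i$
  define a map $\PP^1\to A$. Such a map is constant. But its derivative at
  $0$ is $w\ne0$.
\end{proof}

\begin{theorem}\label{thm:general}
  Every principally polarized abelian variety $A/\Qbar$ of dimension $g$
  satisfies
  \[
    \amu_{\min}(\omega_A)\ge-\frac12\log h^*(A)-c(g).
  \]
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma:siegel}, a subspace of $t_A$ of slope $\mu$
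  contains, over $\Qbar$, a line of degree at least $\mu-c(g)$. So it
  suffices to show that $-h(w)\le\frac12\log h^*(A)+c(g)$ for every
  nonzero $w\in\Lie A$.

  Apply Lemma~\ref{lemma:siegel} to $H_1$. By semistability every nonzero
  vector has height at least $-\amu(H_1)$. Hence each member of the basis
  $s_0,\dots,s_n$ so obtained has height at most $-\amu(H_1)+c(g)$. By
  Theorem~\ref{thm:bost} and Lemma~\ref{lemma:sup}, the heights of the
  $s_i$ computed with supremum norms are at most $c(g)h^*(A)$.

  Number the basis so that $s_0(0)\ne0$, and apply Lemma~\ref{lemma:gap}
  with $N=\lceil h^*(A)\rceil$. The product formula for $\Phi_i^{(d)}(0)$
  and Lemma~\ref{lemma:Phi} give
  \[
    0\le c(g)h^*(A)+d\,h(w)+\frac d2\log(12\pi\mathrm e\,d).
  \]
  Divide by $d$ and use $h^*(A)\le d\le4h^*(A)$.
\end{proof}

\section{Applications}
\label{section:applications}

\subsection{Negative quotients of Hodge bundles}

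\begin{corollary}\label{cor:rank-r}
  Let $I\subset\{1,\dots,g\}$ have $r$ elements, with $0<r<g$, and put
  $\gamma=\frac{r(g-r)}{2g}$. There is a constant $C=C(F)$ with the
  following properties.
  \begin{enumerate}
  \item For every $A$ with real multiplication by $\OO_F$, the quotient
    $W_I^\vee$ of $\omega_A$ has degree at least $-\gamma\log h^*(A)-C$.
  \item For every $H\ge1$, the points of $Y$ with $h(A)\ge H$ and
    $\adeg W_I^\vee\le-\gamma\log h(A)+C$ are Zariski dense.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $0<\varepsilon\le1$. Apply Theorem~\ref{thm:main} to weights
  proportional to $1+\varepsilon$ for $j\in I$ and to $\varepsilon$ for
  $j\notin I$. By \eqref{eq:sum}, the infimum and the essential minimum of
  $\adeg W_I^\vee+\varepsilon h(A)$ both equal
  $\gamma\log\varepsilon+O_F(1)$. Taking $\varepsilon=1/h^*(A)$ proves
  (1).

  Since $h^*(A)\le h(A)+c(g)$, for each $\varepsilon$ there is a Zariski
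  dense set on which
  \[
    \adeg W_I^\vee\le\gamma\log\varepsilon-\varepsilon h^*(A)+c(F).
  \]
  The function $\gamma\log x-x$ is bounded above, so the right hand side
  is at most $-\gamma\log h^*(A)+c(F)$. It is also at most
  $\gamma\log\varepsilon+c(F)$. By (1), this forces $h(A)\ge H$ when
  $\varepsilon$ is small.
\end{proof}

\begin{corollary}\label{cor:constant}
  Let $\gamma_g$ be the infimum of the real numbers $\gamma\ge0$ for which
  $\amu_{\min}(\omega_A)+\gamma\log h^*(A)$ is bounded below on
  principally polarized abelian varieties of dimension $g$ over $\Qbar$.
  Then
  \[
    \frac12-\frac1{2g}\le\gamma_g\le\frac12.
  \]
  The function $\amu_{\min}(\omega_A)$ is bounded below if and only if
  $g=1$.
\end{corollary}
\begin{proof}
  For $g=1$ we have $\amu_{\min}(\omega_A)=h(A)$, which is bounded below.
  For $g\ge2$, combine Theorem~\ref{thm:general} with the case $r=1$ of
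  Corollary~\ref{cor:rank-r}(2), for any totally real field of degree $g$.
\end{proof}

\begin{remark}
  We have not determined $\gamma_g$ for a fixed $g\ge2$. By
  Corollary~\ref{cor:rank-r}(1), the eigenlines of a fixed field of real
  multiplication cannot improve the lower bound.
\end{remark}

Theorem~\ref{thm:general} also controls subspaces. If
$V\subseteq\omega_A$ is nonzero, then $\omega_A/V$ has rank at most $g-1$
and $\adeg V=h(A)-\adeg(\omega_A/V)$. Hence
\[
  \amu_{\max}(\omega_A)\le h^*(A)+\frac{g-1}2\log h^*(A)+c(g).
\]
The leading coefficient is optimal, as the product of a fixed abelian
variety and a varying elliptic curve shows.

\subsection{Curves of genus two}

For a semistable curve $\pi:\mathcal C\to\operatorname{Spec}\OO_K$, give
$\pi_*\omega_{\mathcal C/\OO_K}$ the metrics
$\|\alpha\|^2=\frac i2\int\alpha\wedge\overline\alpha$. This is the
arithmetic counterpart of the bundle in Fujita's theorem.

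\begin{corollary}
  There are an absolute constant $C$ and semistable curves of genus $2$
  over number fields, whose Jacobians $J$ have arbitrarily large height,
  such that $\pi_*\omega_{\mathcal C/\OO_K}$ has a quotient line of degree
  at most $-\frac14\log h(J)+C$.
\end{corollary}
\begin{proof}
  Up to a constant factor in the metrics,
  $\pi_*\omega_{\mathcal C/\OO_K}$ is $\omega_J$. Take $F=\QQ(\sqrt5)$. A
  principally polarized abelian surface is a Jacobian unless it is a
  product of polarized elliptic curves. Such products form a proper closed
  subset of $Y$, since the very general member of the family is simple.
  Apply Corollary~\ref{cor:rank-r}(2).
\end{proof}

\subsection{The smallest Hilbert modular forms}

The lower bound for partial heights shows in turn that
Proposition~\ref{prop:forms} is sharp.

\begin{corollary}
  Let $k\in\ZZ_{>0}^g$ be non-parallel. The infimum of $h(f)/(n|k|)$, over
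  all $n\ge1$ and all nonzero forms $f$ of weight $nk$, equals
  \[
    -\frac1{2g}\sum_j\log\frac{k_j}{|k|}+O_F(1).
  \]
\end{corollary}
\begin{proof}
  Proposition~\ref{prop:forms} is the lower bound. By
  Theorem~\ref{thm:QY}, the infimum equals $-\ess(h_{\omega^k})/|k|$. So
  the upper bound follows from Lemma~\ref{lemma:metrics}(1) and
  Corollary~\ref{cor:lower}.
\end{proof}

\end{document}
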